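\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm,algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\OPT}{\mathsf{OPT}}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\poly}{poly}

\title{Dynamic $k$-Means Coresets from One Sample per Hash Bucket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $k$-means clustering of a subset of $\{1,\ldots,\Delta\}^d$ that is given by a stream of insertions and deletions. Hu, Song, Yang and Zhong proved that a coreset can be computed in one pass with $\widetilde O(k)\cdot\poly(d,\log\Delta,1/\eps)$ bits. We give a short proof of their theorem, with better bounds. The algorithm hashes the cells of randomly shifted grids into buckets and keeps a counter and one uniform sample for each bucket. It does not guess the optimal cost or look for heavy cells, and its analysis uses no earlier coreset theorem.
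\end{abstract}

\section{Introduction}

Clustering summarizes a dataset by a few representative points. In the \emph{$k$-means} problem the dataset is a finite set $Q\subset\R^d$, and one looks for a set $Z$ of $k$ \emph{centers} that minimizes
\[
\cost(Q,Z):=\sum_{p\in Q}\dist^2(p,Z),
\]
where $\dist(p,Z)$ is the Euclidean distance from $p$ to the nearest center.

In a \emph{dynamic data stream}~\cite{i04}, the set $Q$ is what remains after a long sequence of insertions and deletions of points of $\{1,\ldots,\Delta\}^d$. An algorithm reads this sequence once and has too little memory to store it. Its task is to produce an \emph{$\eps$-coreset}: a small weighted set on which every choice of $k$ centers has the same cost as on $Q$, up to a factor $1\pm\eps$.

Hu, Song, Yang and Zhong~\cite{hsyz} showed that space nearly linear in $k$ and polynomial in $d$ suffices. Their proof combines several streaming subroutines with a general theorem on sensitivity sampling. The purpose of this paper is to reach the same conclusion directly.

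\subsection{Our Result}

\begin{theorem}[Main theorem]\label{thm:main}
Let $\eps\in(0,1/2)$, let $k,d\ge1$ and $\Delta\ge2$ be integers, and put $L=\log\Delta$. There is a one-pass algorithm which, given a dynamic stream describing $Q\subseteq[\Delta]^d$, returns a set $S$ of $O(k\eps^{-2}d^4L^2)$ points with positive weights. With probability at least $0.9$, $S$ is an $\eps$-coreset of $Q$ for $k$-means. The worst-case space is $O(k\eps^{-2}d^7L^5)$ bits.
\end{theorem}

This implies the main theorem of~\cite{hsyz}. There the coreset has size $O(k\eps^{-2}d^4L^2\log(kdL))$, and the space is $O(k\eps^{-6}d^{18}L^{11}\log^4(kdL/\eps))$ bits. The only results we use without proof are Bernstein's inequality and the existence of universal hash functions and $\ell_0$-samplers.

\subsection{Our Techniques}

The approach of~\cite{hsyz} first estimates how important each point is and then samples accordingly. We sample first. A \emph{table} hashes the cells of a randomly shifted grid into $O(kd^2)$ buckets. We build many tables at every scale and draw one uniform point from each nonempty bucket. If $n_T(p)$ is the size of the bucket of $p$ in table $T$, then $p$ is drawn
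\[
\sum_T 1/n_T(p)
\]
times in expectation. Counters give this number exactly, and its reciprocal is an unbiased weight. The number of buckets is fixed in advance, so the size and space bounds are immediate. It remains to show that no weight is too large.

Put $f=\OPT/k$. For every radius $r$ there is a scale at which the bucket of $p$ is likely to hold only points within distance $r$ of $p$, together with at most $f/r^2$ others (Lemma~\ref{lem:bucket}). To choose $r$, we consider an optimal clustering in which any number of centers may be opened at price $f$ each. We call these centers \emph{anchors}. Opening an anchor at $p$ does not pay, and neither does closing the anchor of $p$. These two facts provide a large radius $r$ within which $p$ has at most $f/r^2$ neighbors (Lemma~\ref{lem:anchor}).

The resulting weights are small enough to preserve the size of every cluster. They also make the variance of the remaining part of the cost smaller by a factor $k$, because the price is $\OPT/k$. This factor pays for the union bound over sets of $k$ centers (Lemma~\ref{lem:sample}). The anchors and the value $\OPT$ occur only in the analysis.

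\subsection{Related Work}

Frahling and Sohler~\cite{fs05} constructed coresets in dynamic streams using space exponential in $d$. Braverman et al.~\cite{bflsy17} obtained polynomial dependence on $d$ for $k$-median, and \cite{hsyz} did so for $k$-means, using the sensitivity framework of~\cite{fl11,bfl16}. Later papers treat capacitated clustering~\cite{emz}, sliding windows~\cite{emmz} and two-pass algorithms~\cite{cwz23}. Recently Guo et al.~\cite{guo26} achieved space $\widetilde O(kd)\cdot\poly(1/\eps)$, even against an adaptive adversary. Their algorithm maintains a cost oracle rather than a coreset, and rests on new machinery for hierarchical assignments and dimension reduction.

The closest precursor of our algorithm is due to Czumaj et al.~\cite{cfjkvy}. To estimate the cost of facility location, they sample uniformly from the buckets of a geometric hash function, which gives importance sampling without computing any importance scores. Their scores are the Mettu--Plaxton radii~\cite{mp03}, and our radii play the same role. Related samplers are used for Max-Cut~\cite{cjk23} and kernel density estimation~\cite{cs17}.

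Several steps of the proof also have known sources. The weight formula is the balance heuristic of Veach and Guibas~\cite{vg95}. In Lemma~\ref{lem:bucket}, the count of center cells follows~\cite{bflsy17,hsyz}, and the collision argument is the usual one for frequency sketches~\cite{ccf02,cm05}. The objective in Lemma~\ref{lem:anchor} is facility location with squared distances, also known as DP-means~\cite{kj12}. Separating centers by a merging argument appears in~\cite{orss12}. In Lemma~\ref{lem:sample}, the subtraction of the anchor's cost and the split into near and far points follow~\cite{fl11}; see also~\cite{css21}. Our contribution is to show that plain bucket sizes already give the weights this argument needs. Appendix~\ref{app:compare} compares the proof with that of~\cite{hsyz}.

\section{Preliminaries}

\paragraph{Notation.} We write $[\Delta]=\{1,\ldots,\Delta\}$ and take logarithms to base $2$. After at most doubling $\Delta$, we may assume that $L=\log\Delta$ is a positive integer. We put $\Lambda=\log(d\Delta/\eps)$ and $n=|Q|\le\Delta^d$. The set of data points within distance $r$ of $p$ is
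$B(p,r)=\{q\in Q:\dist(p,q)\le r\}$. All constants in $O(\cdot)$ are absolute.

\paragraph{The dynamic streaming model.} The model is that of~\cite{hsyz}.

\begin{definition}[Dynamic stream]
A dynamic stream is a sequence of insertions $(p,+)$ and deletions $(p,-)$ of points $p\in[\Delta]^d$, fixed independently of the algorithm's random bits. At the end every point has multiplicity $0$ or $1$, and $Q$ is the set of points of multiplicity $1$.
\end{definition}

\paragraph{$k$-means clustering.} Let $\OPT$ be the minimum of $\cost(Q,Z)$ over all sets $Z\subset\R^d$ of at most $k$ points, and let $f=\OPT/k$.

\begin{definition}[Coreset]
For a finite set $S\subset[\Delta]^d\times\R_{>0}$ of weighted points, put $\cost(S,Z)=\sum_{(p,w)\in S}w\dist^2(p,Z)$. We call $S$ an \emph{$\eps$-coreset} of $Q$ if $|\cost(S,Z)-\cost(Q,Z)|\le\eps\cost(Q,Z)$ for every set $Z\subset\R^d$ of $k$ points.
\end{definition}

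\paragraph{Hashing and concentration.} A random function $h:[U]\to[K]$ is \emph{universal} if $\Pr[h(x)=h(y)]\le1/K$ for all $x\ne y$. There are such functions that take $O(\log(UK))$ bits to store and evaluate~\cite{cw79}.

\begin{fact}[Bernstein's inequality]\label{fact:bernstein}
Let $Y$ be a sum of independent random variables $Y_j$ with $|Y_j|\le M$ and $\sum_j\E[Y_j^2]\le V$. Then for $t>0$,
\[
\Pr\big[|Y-\E Y|>t\big]\le2\exp\Big(-\frac{t^2}{2V+2Mt}\Big).
\]
\end{fact}

\section{An Offline Bucket Sampling Procedure}\label{sec:offline}

We first describe the construction as if $Q$ were stored in memory. Section~\ref{sec:stream} carries it out on a stream.

\subsection{Hashed Random Grids}

\begin{definition}[Tables and buckets]\label{def:table}
Let $K=32kd^2$, let $i\in\{0,\ldots,L\}$, and put $g=2^i$. A \emph{table} $T$ of level $i$ consists of a uniformly random shift $v\in[0,g)^d$ and an independent universal function $h:\{0,\ldots,\Delta\}^d\to[K]$. The \emph{cell} of $x\in\R^d$ is $\lfloor(x+v)/g\rfloor$, with the floor taken in each coordinate. The table divides $Q$ into $K$ \emph{buckets} by applying $h$ to the cell of each point. We write $n_T(p)$ for the size of the bucket containing $p\in Q$.
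\end{definition}

We identify a cell with the half-open cube of side $g$ that maps to it.

\subsection{Weights and Coreset Construction}

Let $m=\lceil c\,\eps^{-2}d\Lambda\rceil$, where $c$ is a sufficiently large absolute constant. Algorithm~\ref{alg:main} is the whole construction.

\begin{algorithm}[h]
\caption{Coreset construction by bucket sampling}\label{alg:main}
\begin{algorithmic}[1]
\STATE Choose $m$ tables of each level $0,\ldots,L$, all independently.
\STATE From every nonempty bucket of every table, independently draw one uniform point.
\STATE If $n\le2k$, output the distinct points drawn, each with weight $1$.
\STATE Otherwise, output every draw $p$ with weight $w(p)=\big(\sum_T1/n_T(p)\big)^{-1}$, where the sum is over all tables. The weights of repeated draws are added.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:offline}
With probability at least $0.97$, Algorithm~\ref{alg:main} outputs an $O(\eps)$-coreset of $Q$.
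\end{theorem}

\subsection{Analysis}

The analysis consists of three lemmas, proved in Appendix~\ref{app:proofs}. In all three we assume $n>2k$. A center is at distance less than $1/2$ from at most one integer point, so
\begin{equation}\label{eq:opt}
\OPT\ge(n-k)/4\ge n/8.
\end{equation}
In particular $f>0$. The first lemma compares a bucket with a ball.

\begin{lemma}[Buckets are small]\label{lem:bucket}
For every $p\in Q$ and $r>0$ there is a level at which a random table $T$ satisfies $n_T(p)\le|B(p,r)|+f/r^2$ with probability at least $1/2$.
\end{lemma}

To choose the radius, fix a map $a:Q\to\R^d$ that minimizes
\[
\Phi(a)=\sum_{p\in Q}\dist^2(p,a(p))+f\cdot|a(Q)|.
\]
We call its values \emph{anchors} and their preimages \emph{clusters}. A minimizer exists because $Q$ has finitely many partitions, and the unique best anchor for a part is its centroid. By minimality, each anchor is the centroid of its cluster, and each point is mapped to a nearest anchor. Let $C_p$ be the cluster of $p$ and let $\delta_p=\dist(p,a(p))$. Comparing with an optimal $k$-means solution gives
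\begin{equation}\label{eq:delta}
\sum_{p\in Q}\delta_p^2\le\Phi(a)\le\OPT+fk=2\,\OPT.
\end{equation}

\begin{lemma}[Balls are small]\label{lem:anchor}
For $p\in Q$, let $r_p=\max\big\{\frac13\delta_p,\ \frac19\sqrt{f/|C_p|}\big\}$. Then $|B(p,r_p)|\le f/r_p^2$.
\end{lemma}

The two terms in $r_p$ will give the two conditions of the last lemma.

\begin{lemma}[Small weights give a coreset]\label{lem:sample}
Let $\eta=648/m$. Fix tables for which
\begin{equation}\label{eq:weights}
w(p)\,\delta_p^2\le\eta f\qquad\text{and}\qquad w(p)\le\eta\,|C_p|\qquad\text{for all }p\in Q.
\end{equation}
Then, with probability at least $0.98$ over the draws, the output is an $O(\eps)$-coreset of $Q$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:offline}]
Suppose $n\le2k$. A cell of level $0$ holds at most one data point, so in a table of that level a given point shares its bucket with probability at most $2k/K\le1/2$. With probability at least $1-\Delta^d2^{-m}\ge0.99$, every point is alone in some bucket. The output is then $Q$ itself.

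Suppose $n>2k$ and fix $p\in Q$. By Lemmas~\ref{lem:bucket} and~\ref{lem:anchor}, there is a level at which each table satisfies $n_T(p)\le2f/r_p^2$ with probability at least $1/2$. By Fact~\ref{fact:bernstein} with $M=1$, $V=m$ and $t=m/4$, at least $m/4$ tables do so, except with probability $2e^{-m/40}$. A union bound over the at most $\Delta^d$ points shows that, with probability at least $0.99$,
\[
w(p)\le\frac{8f}{m\,r_p^2}\qquad\text{for all }p\in Q.
\]
Since $r_p^2\ge\delta_p^2/9$ and $r_p^2\ge f/(81|C_p|)$, this implies~\eqref{eq:weights}. Now apply Lemma~\ref{lem:sample}.
\end{proof}

\section{Bucket Sampling over a Dynamic Stream}\label{sec:stream}

The tables do not depend on the data, so they can be chosen before the stream begins. Of each bucket, Algorithm~\ref{alg:main} needs only the size and one uniform element.

\paragraph{Sampling from a bucket.} Drawing a uniform element in the presence of deletions is the standard task of $\ell_0$-sampling~\cite{fis05}. We use the sampler of Jowhari, Sa\u{g}lam and Tardos, with the universe padded to size $U/\xi$ to absorb its additive error.

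\begin{lemma}[$\ell_0$-sampling~\cite{jst11}]\label{lem:l0}
For $\xi\in(0,1/2)$ there is a randomized linear sketch of $O(\log^3(U/\xi))$ bits, random bits included, with the following property. After insertions and deletions that leave a nonempty set $P\subseteq[U]$, its output (an element or \textbf{FAIL}) is within total variation distance $\xi$ of a uniform element of $P$.
\end{lemma}

\paragraph{The final algorithm.} We keep a counter and an independent $\ell_0$-sampler for each of the $s=(L+1)mK$ buckets, with $U=\Delta^d$ and $\xi=0.01/s$. An update $(p,\pm)$ is passed to the bucket of $p$ in every table.\footnote{The state is linear in the stream. Its registers may therefore wrap around, and multiplicities in the middle of the stream do not affect the space.} At the end, the samplers supply the draws of Algorithm~\ref{alg:main}. The counters supply $n$, as well as $n_T(p)$ for every table $T$ and every drawn point $p$.

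\begin{proof}[Proof of Theorem~\ref{thm:main}]
It is enough to produce an $O(\eps)$-coreset, since $\eps$ can first be divided by a constant. If $\Delta^d\le k/\eps$, we store one bit per point of $[\Delta]^d$, flip it at each update of that point, and output $Q$ with unit weights. So assume $k/\eps<\Delta^d$ and run the algorithm above. Then $\Lambda=O(dL)$, and the output has at most
\[
s=O(k\eps^{-2}d^3L\Lambda)=O(k\eps^{-2}d^4L^2)
\]
points. Note also that $\log s=O(dL)$.

Given the tables, the samplers are independent, so their joint output is within total variation distance $s\xi=0.01$ of the ideal draws. By Theorem~\ref{thm:offline}, the output is an $O(\eps)$-coreset with probability at least $0.96$. This remains true if each weight is computed only to relative error $\eps$, which takes $O(dL)$ bits.

The cell of an integer point depends on the shift $v$ only through $\lfloor v\rfloor$, so a table is described by $O(dL)$ bits. A counter takes $O(dL)$ bits and a sampler takes $O(d^3L^3)$ bits. The total is $O(s\,d^3L^3)=O(k\eps^{-2}d^7L^5)$ bits on every input.
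\end{proof}

\section{Conclusion}

A counter and a uniform sample for each bucket of a family of hashed random grids are enough to recover a $k$-means coreset. This proves the theorem of~\cite{hsyz} with space linear in $k$ and quadratic in $1/\eps$. We have not tried to optimize the powers of $d$ and $\log\Delta$.

\appendix

\section{Missing Proofs in Section~\ref{sec:offline}}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:bucket}]
If $r\ge\sqrt d\,\Delta$, then $B(p,r)=Q$ and any level works. Otherwise let $g\le\Delta$ be the first of $1,2,4,\ldots$ that exceeds $r/(2\sqrt d)$, and take the level with side $g$. Either $g=1$ or $g\sqrt d\le r$. In both cases, all data points in the cell of $p$ belong to $B(p,r)$.

Let $Z^*$ be an optimal $k$-means solution. Call a cell a \emph{center cell} if it meets the cube $z+[-g/d,g/d]^d$ for some $z\in Z^*$. In each coordinate such a cube meets $1+2/d$ grid intervals in expectation, and the coordinates are independent. So the expected number of center cells is at most $k(1+2/d)^d<8k$.

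Call $q\in Q$ \emph{stray} if its cell is not a center cell. Let $z\in Z^*$ be nearest to $q$, and let $q'$ be the point nearest to $q$ in the cube around $z$. If $q$ is stray, the grid separates $q$ from $q'$ in some coordinate. This has probability at most
\[
\sum_{j=1}^d\frac{|q_j-q'_j|}{g}
=\frac1g\sum_{j=1}^d\max\Big\{|q_j-z_j|-\frac gd,\ 0\Big\}
\le\frac{d}{4g^2}\dist^2(q,z)
\le\frac{d^2}{r^2}\dist^2(q,z),
\]
where we used $x-\rho\le x^2/(4\rho)$ with $\rho=g/d$, and then $4g^2>r^2/d$. So the expected number of stray points is at most $d^2\,\OPT/r^2=kd^2f/r^2$.

Given the shift, each nonempty cell other than that of $p$ is sent to the bucket of $p$ with probability at most $1/K$. Hence the probability that the bucket receives a center cell in this way is at most $8k/K\le1/4$. The expected number of stray points it receives in this way is at most $f/(32r^2)$, so by Markov's inequality their number exceeds $f/r^2$ with probability at most $1/32$. If neither event occurs, then $n_T(p)\le|B(p,r)|+f/r^2$.
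\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:anchor}]
Write $r=r_p$. Suppose first that $\delta_p=3r$. Every anchor is at distance at least $3r$ from $p$, and so at least $2r$ from each point of $B(p,r)$. Mapping all these points to a new anchor at $p$ changes $\Phi$ by at most $f-3r^2|B(p,r)|$. The change is nonnegative, so $|B(p,r)|\le f/(3r^2)$.

Otherwise $\delta_p<3r$ and $|C_p|=f/(81r^2)$. Let $b\ne a(p)$ be an anchor. Since $a(p)$ is the centroid of $C_p$, mapping all of $C_p$ to $b$ changes $\Phi$ by exactly $|C_p|\dist^2(a(p),b)-f$. Hence $\dist(a(p),b)\ge9r$. A point of $B(p,r)$ is therefore within $4r$ of $a(p)$ and at least $5r$ from every other anchor. So $B(p,r)\subseteq C_p$, and $|B(p,r)|\le f/(81r^2)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
Let $X_1,X_2,\ldots$ be the draws and $S$ the output. For $\phi:Q\to\R$, put
\[
\err(\phi)=\sum_jw(X_j)\phi(X_j)-\sum_{p\in Q}\phi(p).
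\]
By the definition of $w$, we have $\sum_j\Pr[X_j=p]=1/w(p)$. So $\err(\phi)$ has mean zero, and Fact~\ref{fact:bernstein} applies to it with any
\[
M\ge\max_pw(p)|\phi(p)|\qquad\text{and}\qquad V\ge\sum_pw(p)\phi(p)^2.
\]
Both union bounds below use $\eps^2/\eta\ge c\,d\Lambda/648$ with $c$ large.

\medskip\noindent\emph{Step 1: cluster sizes.}
For the indicator of a cluster $C$, condition~\eqref{eq:weights} allows $M=\eta|C|$ and $V=\eta|C|^2$. So its error exceeds $\eps|C|$ in absolute value with probability at most $2e^{-\eps^2/(4\eta)}$. There are at most $\Delta^d$ clusters. Thus, with probability at least $0.99$,
\begin{equation}\label{eq:const}
|\err(\phi)|\le\eps\sum_p\phi(p)\qquad\text{for every $\phi\ge0$ that is constant on each cluster.}
\end{equation}

\medskip\noindent\emph{Step 2: one set of centers.}
Fix $Z$ with $1\le|Z|\le k$. Put $u(x)=\dist(x,Z)$ and $\Gamma=\cost(Q,Z)\ge\OPT$. The function $\alpha(p)=u(a(p))^2$ is constant on each cluster. Since $|u(p)-u(a(p))|\le\delta_p$, inequality~\eqref{eq:delta} gives $\sum_p\alpha(p)\le2\Gamma+2\sum_p\delta_p^2\le6\Gamma$. We also have
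\begin{equation}\label{eq:diff}
|u(p)^2-\alpha(p)|\le\delta_p\big(u(p)+u(a(p))\big)\le\delta_p\big(\delta_p+2u(a(p))\big).
\end{equation}
Call $p$ \emph{near} if $u(a(p))\le\delta_p/\eps$, and \emph{far} otherwise. Write $u^2=\alpha+\beta+\gamma$ on $Q$, where $\beta$ is supported on the near points and $\gamma$ on the far points.

By~\eqref{eq:diff}, $|\gamma|\le3\eps\alpha$. So whenever~\eqref{eq:const} holds, we have for every $Z$
\begin{equation}\label{eq:far}
|\err(\alpha)|+|\err(\gamma)|\le\big(\eps+3\eps(2+\eps)\big)\sum_p\alpha(p)\le51\eps\Gamma.
\end{equation}
For $\beta$, we combine~\eqref{eq:diff} with the bound $w(p)\delta_p^2\le\eta\Gamma/k$ from~\eqref{eq:weights}:
\[
w(p)|\beta(p)|\le\frac{3w(p)\delta_p^2}{\eps}\le\frac{3\eta\Gamma}{\eps k},
\qquad
\sum_pw(p)\beta(p)^2\le\frac{\eta\Gamma}{k}\sum_p\big(2u(p)^2+2\alpha(p)\big)\le\frac{14\eta\Gamma^2}{k}.
\]
Fact~\ref{fact:bernstein} now gives
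\begin{equation}\label{eq:near}
\Pr\big[|\err(\beta)|>\eps\Gamma\big]\le2e^{-k\eps^2/(34\eta)}.
\end{equation}

\medskip\noindent\emph{Step 3: all sets of centers.}
The solid cube $H=[1,\Delta]^d$ contains all data points and anchors, and has diameter at most $D=\sqrt d\,\Delta$. Let $\mathcal G$ be the lattice $(\eps/\sqrt d)\,\mathbb Z^d$, and let $\mathcal N$ consist of its points within distance $2D/\eps$ of $H$. Then $|\mathcal N|\le(5d\Delta/\eps^2+1)^d=2^{O(d\Lambda)}$. By~\eqref{eq:near} and a union bound over at most $|\mathcal N|^k$ sets, with probability at least $0.99$ we have $|\err(\beta)|\le\eps\Gamma$ for all $Z\subseteq\mathcal N$ with $1\le|Z|\le k$. Assume from now on that this event and~\eqref{eq:const} both hold.

The same bound then holds for all $Z\subset\mathcal G$ with $1\le|Z|\le k$. Indeed, if no point is near, then $\beta=0$. If some $p$ is near, then $u(a(p))\le D/\eps$, so $u\le2D/\eps$ throughout $H$. In that case replacing $Z$ by $Z\cap\mathcal N$ does not change $u$ on $H$, and so changes neither $\beta$ nor $\Gamma$. Together with~\eqref{eq:far}, this gives
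\begin{equation}\label{eq:lattice}
|\cost(S,Z)-\cost(Q,Z)|\le52\eps\cost(Q,Z)\qquad\text{for all }Z\subset\mathcal G,\ 1\le|Z|\le k.
\end{equation}

Finally, let $Z$ be any set of $k$ centers, and round each center to $\mathcal G$ to obtain $Z'$. Each center moves by at most $\eps/2$. The total weight of $S$ is at most $2n$, by~\eqref{eq:const} with $\phi=1$. The triangle inequality in weighted $\ell_2$ and~\eqref{eq:opt} therefore give, for both $P=Q$ and $P=S$,
\[
\Big|\sqrt{\cost(P,Z)}-\sqrt{\cost(P,Z')}\Big|\le\eps\sqrt n\le3\eps\sqrt{\cost(Q,Z)}.
\]
Combining this with~\eqref{eq:lattice} for $Z'$ shows that $\sqrt{\cost(S,Z)}=(1\pm O(\eps))\sqrt{\cost(Q,Z)}$. Squaring completes the proof.
\end{proof}

\section{Why Are the Previous Ingredients Not Needed?}\label{app:compare}

\paragraph{Guessing the optimum.} In~\cite{hsyz}, the thresholds and sampling rates depend on $\OPT$. The algorithm therefore runs $\Theta(dL)$ guesses, aborts those that overflow, and selects among the rest. Here the sampling rate in a bucket is the reciprocal of its size, so it adjusts to the data without any threshold.

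\paragraph{Heavy cells and level sizes.} The algorithm of~\cite{hsyz} estimates the size of every cell, partitions the points according to a tree of heavy cells, and estimates the size of each part. Parts too small to estimate are discarded, and an induction shows that this is harmless. Here the grids are not nested, all counts are exact, and no point is discarded.

\paragraph{Recovering the samples.} The parts sampled in~\cite{hsyz} are known only when the stream ends. This calls for a two-level recovery structure, with proofs that the stored samples fit in memory and are numerous enough. Here the bucket of a point is known when the point arrives, so an ordinary $\ell_0$-sampler suffices.

\paragraph{The sensitivity sampling theorem.} The step from samples to a coreset of size nearly linear in $k$ is quoted in~\cite{hsyz} from~\cite{fl11,bfl16}. Here it is Lemma~\ref{lem:sample}, which is proved in full above.

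\end{document}
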